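# Duality for extension dimension of paracompact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dydak proved that every paracompact space has an extension dimension, and asked whether every CW complex arises in this way. We prove that it does.

**Theorem.** *Every CW complex is the extension dimension of a paracompact space.*

We also find the optimal size of the complex in the existence theorem for metrizable compacta.

**Theorem.** *The extension dimension of every metrizable compactum is represented by a complex with at most $\mathfrak d$ cells, where $\mathfrak d$ is the dominating number. For the Pontryagin surface no smaller complex will do. In particular, its extension dimension has no countable representative.*

## 1. Introduction

Extension dimension is due to Dranishnikov [Dr₁]. His Duality Theorem for compact Hausdorff spaces has two halves: every such space has an extension dimension, and every CW complex is the extension dimension of such a space (see [Dy₂, 1.3]). The first half was carried over to paracompact spaces by Dydak [Dy₁], in the following setting.

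**1.1. Definition.** We write $X\tau K$ if every map from a closed subset of $X$ to $K$ extends over $X$ up to homotopy. For CW complexes, $K\le L$ means that $Y\tau K$ implies $Y\tau L$ for all paracompact $Y$. A CW complex $K$ is the **extension dimension** of $X$ if $X\tau K$ and $K\le L$ for every CW complex $L$ with $X\tau L$.

**1.2. Theorem** ([Dy₁, 1.3]). *Every paracompact space has an extension dimension.*

The second half is Problem 3.7 of [Dy₁]. Compact spaces cannot solve it, since some paracompact spaces do not have the extension dimension of any compact space [Dy₁, 3.10]. Our first result solves the problem.

**1.3. Theorem.** *Let $\lambda$ be an infinite cardinal and let $K$ be a CW complex with at most $\lambda$ cells. There is a paracompact space $X$ of weight at most $\lambda$ such that*

a. *$X\tau K$,*

b. *if $L$ is a CW complex and $X\tau L$, then $Y\tau L$ for every paracompact space $Y$ with $Y\tau K$.*

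Thus the extension dimensions of paracompact spaces are exactly the equivalence classes of CW complexes under $\le$.

The closest earlier result is due to Chigogidze and Valov [C-V]. For countable $K$ they construct $K$-soft maps onto Hilbert spaces from complete metric spaces $X$ with $X\tau K$. The countable case of 1.3 can be deduced from this and [Dy₁], so the new case is that of uncountable $K$. There the usual construction, which adds one coordinate for each extension problem, leads to an uncountable product of noncompact spaces, and paracompactness is lost. We restore it by a finiteness condition modelled on $\sigma$-products. In place of continuous lifts we then use discontinuous lifts along which a given partition of unity stays continuous.

The second result concerns the size of the complex in 1.2. For a metrizable compactum, the proof in [Dy₁] gives the bound of $2^{\mathfrak c}$ cells, and the wedges of countable complexes in [D-D] give $\mathfrak c$. The question whether a countable complex always suffices goes back to [D-D]; see [I-R] for a partial result. If only infinite symmetric products are considered, a countable one does suffice [Dy₂, Section 6].

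Let $\mathfrak d$ be the least size of a family of functions $\omega\to\omega$ such that every function $\omega\to\omega$ is pointwise majorized by a member. One has $\aleph_1\le\mathfrak d\le\mathfrak c$, and either inequality can consistently be strict [B].

**1.4. Theorem.**

a. *Every metrizable compactum has an extension dimension with at most $\mathfrak d$ cells.*

b. *Let $\Pi$ be the mod $2$ Pontryagin surface. Suppose $\Pi\tau K$, where $K$ has fewer than $\mathfrak d$ cells. Then there are a metrizable compactum $Y$ and a countable group $G$ such that $\Pi\tau K(G,1)$ and $Y\tau K$ hold, but $Y\tau K(G,1)$ fails.*

Since $Y$ is compact, $\mathfrak d$ is also the optimal bound for Dranishnikov's original definition.

Complexes are nonempty and paracompact spaces are Hausdorff. A simplicial complex $L$ has a weak realization $|L|_w$ and a metric realization $|L|_m$. They are homotopy equivalent via the identity, and $|L|_m$ is an ANR [M-S]. We use the following results of [Dy₁].

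**1.5. Theorem.** *Let $Y$ be paracompact, and let $A$ range over its closed subsets.*

a. ([Dy₁, 2.9, 2.13]) *Let a CW complex $L$ be the union of a directed family of subcomplexes. Suppose each member $L_0$ lies in a member $L_1$ such that all maps $A\to L_0$ extend up to homotopy to maps $Y\to L_1$. Then $Y\tau L$.*

b. ([Dy₁, 2.3, 2.6, 2.10]) *If $L_0$ is a subcomplex of a contractible CW complex $C$, then every map $A\to L_0$ is homotopic in $L_0$ to one that extends to a map $Y\to C$.*

c. ([Dy₁, 3.1]) *If $Y\tau K_s$ for all $s$, then $Y\tau\bigvee_sK_s$.*

d. ([Dy₁, 3.5]) *Each CW complex $K$ is homotopy equivalent to $|K'|_m$ for a simplicial complex $K'$, independent of $Y$, such that $Y\tau K$ if and only if $|K'|_m$ is an absolute extensor of $Y$.*

The complex $K'$ in d is a telescope of skeleta. It can be taken with at most $\lambda$ vertices if $K$ has at most $\lambda\ge\aleph_0$ cells.

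## 2. Finitely determined partitions of unity

Let $\Delta(S)$ be the set of finitely supported functions $z:S\to[0,1]$ with sum $1$, equipped with the $\ell_1$-metric. Its topology is that of pointwise convergence. For a point $x=(x_p)$ of a power of $\Delta(S)$, we call the numbers $x_p(s)$ its **parameters**. A function is **finitely determined** if it is obtained by substituting finitely many parameters into a continuous function $[0,1]^m\to[0,1]$.

We need a finitely determined version of barycentric subdivision.

**2.1. Lemma.** *For $0<\varepsilon\le1$ there is a locally finite partition of unity $\{\pi_T\}$ on $\Delta(S)$, indexed by the nonempty finite sets $T\subset S$, such that*

a. *each $\pi_T$ is finitely determined,*

b. *if $\pi_T(z)>0$, then $T\subset\operatorname{supp}z$ and $\sum_{s\notin T}z(s)<\varepsilon$,*

c. *for each $z$, the sets $T$ with $\pi_T(z)>0$ form a chain.*

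*Proof.* Write $\langle t\rangle=\min(1,\max(0,t))$. Put $m_T(z)=1-\sum_{s\in T}z(s)$ and
$$\theta_T(z)=\Big\langle \frac{2\cdot3^{|T|}}{\varepsilon}\Big(\min\big(\varepsilon,\min_{s\in T}z(s)\big)-m_T(z)\Big)\Big\rangle,\qquad \pi_T=\theta_T\prod_{\emptyset\ne T'\subsetneq T}(1-\theta_{T'}).$$
If $\theta_T(z)>0$, then $m_T(z)<\varepsilon$, and each coordinate in $T$ exceeds the total mass outside $T$. This gives b and c, also for the functions $\theta_T$. Part a is clear.

Fix $z$. Let $T_k$ index its $k$ largest coordinates, and put $m_k=m_{T_k}(z)$, $m_0=1$. Take the least $k\ge1$ with $m_k\le\varepsilon3^{-k}$. Then $m_{k-1}\ge\varepsilon3^{1-k}$, so all coordinates in $T_k$ are at least $2\varepsilon3^{-k}$. Hence $\theta_{T_k}=1$ on a neighborhood of $z$. There $\pi_T$ vanishes unless $T\subset T_k$. Finally, $\sum_T\pi_T(z)$ telescopes along the chain to $1-\prod_T(1-\theta_T(z))=1$. ∎

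**2.2. Corollary.** *Let $S$ be infinite, $F$ finite, and $\delta>0$. There is a locally finite partition of unity on $\Delta(S)^F$ consisting of at most $|S|$ finitely determined functions whose cozero sets are nonempty and have diameter less than $\delta$ in the maximum metric.*

*Proof.* Multiply each $\pi_T$ by the members of a finite partition of unity on $[0,1]^T$ of $\ell_1$-mesh less than $\varepsilon$. By 2.1b the cozero sets have diameter at most $3\varepsilon$. Choose $\varepsilon<\delta/3$, take products over $F$, and discard zero functions. ∎

## 3. The space associated with a complex

In this section we construct the space of 1.3 and show that it is paracompact.

Fix a simplicial complex with vertex set $V$, and a set $S\supset V$ of infinite cardinality $\lambda$. Put $\Delta=\Delta(S)$, and let $K\subset\Delta$ be the metric realization of the complex. It is closed in $\Delta$.

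The set $D\subset K\times K$ of pairs lying in a common simplex is closed, being the preimage of $K$ under the midpoint map. As $K$ is an ANR, there are a closed neighborhood $N$ of $D$ in $K\times K$ and a map $c:N\times I\to K$ with
$$c(z,z',0)=z,\qquad c(z,z',1)=z',\qquad c(z,z',t)=(1-t)z+tz'\ \text{ for }(z,z')\in D.$$

List all polynomials with rational coefficients, in finitely many variables, as $\Phi_1,\Phi_2,\dots$. We define an index set $\Lambda=\bigcup_{n\ge0}\Lambda_n$ by **levels**. Put $\Lambda_0=\{*\}\cup V$. For $n\ge1$, let $\Lambda_n$ consist of all tuples $p=(n,q,q',\varphi_p)$ in which

- $q,q'\ne *$ are indices of level less than $n$,
- $\varphi_p$ is a formal expression $\Phi_i(x_{r_1}(s_1),\dots,x_{r_m}(s_m))$, where $i\le n$, $s_j\in S$, and each $r_j$ has level less than $n$.

The **parents** of $p$ are $q,q',r_1,\dots,r_m$. A subset of $\Lambda$ is **saturated** if it contains the parents of its elements. Every finite subset lies in a finite saturated one. Define finite sets of vertices by $V_*=\emptyset$, $V_v=\{v\}$ for $v\in V$, and $V_p=V_q\cup V_{q'}$.

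Let $X\subset\Delta^\Lambda$ consist of the points $x$ satisfying the following conditions. In 2 and 3, $p=(n,q,q',\varphi_p)$ is any index of positive level.

1. $x_v=v$ for $v\in V$, and $x_p\in K$ for all $p\ne*$.
2. $x_p=x_q$ if $\varphi_p(x)<1/3$, and $x_p=x_{q'}$ if $\varphi_p(x)>2/3$.
3. $x_p\in c(\{(x_q,x_{q'})\}\times I)$ if $(x_q,x_{q'})\in\operatorname{Int}N$.
4. There is a sequence $E=(E_0\subset E_1\subset\cdots)$ of finite subsets of $S$ such that $\operatorname{supp}x_p\subset V_p\cup E_n$ for all $n$ and all $p\in\Lambda_n$.

Since $|\Lambda|=\lambda$, the weight of $X$ is at most $\lambda$.

Let $X(E)$ be the set of points of $X$ satisfying 4 with a given $E$. Conditions 1–3 are closed, so $X(E)$ is a closed subset of a product of finite simplices. Hence it is compact. For a finite sequence $e=(E_0\subset\dots\subset E_n)$, define $X(e)\subset X$ by imposing the inclusions in 4 on levels at most $n$.

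**3.1. Lemma.** *Let $M\supset\Lambda_0$ be saturated. If $(x_p)_{p\in M}$ satisfies 1–4 for the indices in $M$, with the sequence $E$, then it extends to a point of $X(E)$.*

*Proof.* Proceed by induction on levels. For $p\notin M$ put $x_p=x_q$ if $\varphi_p(x)\le1/2$, and $x_p=x_{q'}$ otherwise. Conditions 1–4 are preserved. ∎

The main tool is a tree attached to an open cover $\mathcal U$ of $X$. After refining $\mathcal U$, we may assume that each member is defined by an open condition on finitely many coordinates.

Call a finite sequence $e$ **settled** if finitely many members of $\mathcal U$ cover $X(e)$. In that case fix such members, and let $F(e)\subset\Lambda$ be the finite set of coordinates they involve. Otherwise put $F(e)=\emptyset$.

**3.2. Lemma.** *Every infinite sequence $E$ as in 4 has a settled initial segment.*

*Proof.* Cover the compact set $X(E)$ by finitely many members of $\mathcal U$. They involve only levels at most $n$, for some $n$. By 3.1, every point of $X(E_0,\dots,E_n)$ agrees on those levels with a point of $X(E)$. So the same members cover $X(E_0,\dots,E_n)$. ∎

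**3.3. The tree of $\mathcal U$.** Each node $\nu$ carries a finite saturated set $F_\nu\subset\Lambda$, a finite set $R_\nu\subset S$, and a finitely determined function $g_\nu$ on $X$. The root has length $0$ and carries $\{*\}$, $\emptyset$, and $1$.

Given $\nu$ of length $r$, apply 2.2 to $F_\nu$ with $\delta=1/(r+1)$ and obtain a partition of unity $\{\pi^\nu_j\}_j$. The successors of $\nu$ are the nodes $\nu j$, with the following data.

- $g_{\nu j}(x)=g_\nu(x)\,\pi^\nu_j(x|F_\nu)$.
- $R_{\nu j}=R_\nu\cup\bigcup_{p\in F_\nu}\operatorname{supp}w_p$, where $w$ is a chosen point with $\pi_j^\nu(w)>0$.
- $F_{\nu j}$ is a finite saturated set containing $F_\nu$ and all $F(e)$, where $e$ is an increasing sequence of at most $r+1$ subsets of $R_{\nu j}$.

A node is **small** if $\{x\in X: g_\nu(x)>0\}$ lies in a member of $\mathcal U$. Let $\mathcal T$ be the set of small nodes having no small proper predecessor. Then $|\mathcal T|\le\lambda$.

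**3.4. Proposition.** *The functions $g_\nu$, $\nu\in\mathcal T$, form a point-finite partition of unity subordinate to $\mathcal U$. Consequently $X$ is paracompact.*

*Proof.* Fix $x\in X$. We first show that every infinite branch $\nu_0,\nu_1,\dots$ with all $g_{\nu_r}(x)>0$ contains a small node.

Put $F=\bigcup_rF_{\nu_r}$ and $R=\bigcup_rR_{\nu_r}$. If $p\in F_{\nu_r}$ and $x_p(s)>1/(r+1)$, then $s\in R_{\nu_{r+1}}$. Thus $\operatorname{supp}x_p\subset R$ for all $p\in F$. Let $E_n$ be the union of the sets $\operatorname{supp}x_p\setminus V_p$ over $p\in F$ of level at most $n$. It is a finite subset of $R$, by Condition 4.

By 3.1, some $x'\in X(E)$ agrees with $x$ on $F\cup\Lambda_0$. Take a settled initial segment $e$ of $E$. By construction $F(e)\subset F$. Some $U\in\mathcal U$ involving only coordinates in $F(e)$ contains $x'$, and therefore contains $x$. Every point of $X$ at which $g_{\nu_{r+1}}>0$ is within $1/(r+1)$ of $x$ in all coordinates from $F_{\nu_r}$. For large $r$ these points lie in $U$, so $\nu_{r+1}$ is small.

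Now consider the nodes $\nu$ with $g_\nu(x)>0$ and no small proper predecessor. They form a finitely branching tree without infinite branches, which is finite by König's lemma. Its leaves are the $\nu\in\mathcal T$ with $g_\nu(x)>0$. Since $g_\nu=\sum_jg_{\nu j}$, the values at the leaves add up to $1$. Paracompactness follows from [En, 5.1.9]. ∎

## 4. The Duality Theorem

We keep the notation of Section 3. Let $\mathcal G$ be the set of coordinate maps $X\to K$, $x\mapsto x_p$, with $p\ne *$. It contains the constant maps at vertices.

For $h,h'\in\mathcal G$ and a finitely determined function $\alpha$, there is a member $[h,h',\alpha]$ of $\mathcal G$ such that

- it equals $h$ where $\alpha=0$, and equals $h'$ where $\alpha=1$,
- its value lies on the segment from $h(x)$ to $h'(x)$ whenever these two points lie in a common simplex.

Indeed, approximate $\alpha$ within $1/3$ by a rational polynomial in its parameters, take the corresponding index of sufficiently high level, and use Conditions 2 and 3.

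The next proof shows that this one operation solves all extension problems. The idea of closing a small family of maps under finitely many gluing steps comes from completion theorems such as [O].

**4.1. Proposition.** $X\tau K$.

*Proof.* Let $f:A\to K$ be a map on a closed subset of $X$. Apply 3.4 to the cover by the sets $(X\setminus A)\cup\{x\in A:f(x)(v)>0\}$, $v\in V$. We get a map $g=(g_\nu):X\to\Delta(\mathcal T)$.

Apply 2.1 to the set $\mathcal T$ with $\varepsilon=1$, and put $W_T=\{x:\pi_T(g(x))>0\}$. This is a locally finite cover, and intersecting members have nested indices. By 2.1b we can choose vertices $v_T$ with $v_T\in\operatorname{supp}f(x)$ for all $x\in A\cap W_T$. The functions
$$\alpha_T=\langle2^{|T|+1}\pi_T\circ g-1\rangle,\qquad \beta_T=\langle2^{|T|+1}\pi_T\circ g\rangle$$
are finitely determined and vanish off $W_T$. Also $\beta_T=1$ wherever $\alpha_T>0$. By 2.1c, each $x$ has some $T$ with $\pi_T(g(x))\ge2^{-|T|}$, that is, with $\alpha_T(x)=1$.

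Fix a vertex $v_0$. Let $\mathcal F$ range over finite families of nonempty finite subsets of $\mathcal T$ that are closed under passing to nonempty subsets. Let $\partial T$ be the family of nonempty proper subsets of $T$. Define recursively
$$k_T=[h_{\partial T},v_T,\alpha_T],$$
where $h_{\mathcal F}(x)=k_T(x)$ for the largest $T\in\mathcal F$ with $x\in W_T$, and $h_{\mathcal F}(x)=v_0$ if there is no such $T$.

To justify the recursion we show $h_{\mathcal F}\in\mathcal G$ by induction on $|\mathcal F|$. This is clear for $\mathcal F=\emptyset$. Let $T$ be maximal in $\mathcal F$ and put $\mathcal F'=\mathcal F\setminus\{T\}$. By induction $h_{\mathcal F'},h_{\partial T}\in\mathcal G$, so $k_T$ is defined. We claim that
$$h_{\mathcal F}=[h_{\mathcal F'},k_T,\beta_T].$$
Off $W_T$ both sides equal $h_{\mathcal F'}$. On $W_T$ we have $h_{\mathcal F}=k_T$ and $h_{\mathcal F'}=h_{\partial T}$. If $\alpha_T>0$, then $\beta_T=1$, and the right side is $k_T$. If $\alpha_T=0$, then $k_T=h_{\mathcal F'}$, and the right side is again $k_T$. This proves the claim.

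Define $h(x)=k_T(x)$ for the largest $T$ with $x\in W_T$. Locally $h$ agrees with some $h_{\mathcal F}$, so it is continuous.

Let $x\in A$, let $\sigma$ be the simplex spanned by $\operatorname{supp}f(x)$, and let $T_1\subset\dots\subset T_m$ be the sets $T$ with $x\in W_T$. All $v_{T_i}$ belong to $\sigma$. For some $i$ we have $\alpha_{T_i}(x)=1$, so $k_{T_i}(x)=v_{T_i}\in\sigma$. Since $h_{\partial T_{j+1}}(x)=k_{T_j}(x)$, the segment property keeps all later $k_{T_j}(x)$ in $\sigma$. Thus $h(x)\in\sigma$, and $h|A$ is linearly homotopic to $f$. ∎

Now fix a paracompact space $Y$ having $K$ as an absolute extensor, and a map $u:Y\to\Delta$. Well-order $\Lambda^+=\Lambda\setminus\Lambda_0$ so that lower levels come first. A family $\{B_p\}_{p\in\Lambda^+}$ of closed subsets of $Y$ is **admissible** if it is locally finite and $B_p\subset B_r$ whenever $r\in\Lambda^+$ is a parent of $p$.

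Put $z_*=u$ and $z_v=v$ for $v\in V$. A **partial lift** over an admissible family consists of maps $z_p:B_p\to K$ and $a_p,b_p:B_p\to(1/3,2/3)$ satisfying two conditions.

(i) $a_p<b_p$, and $b_p<a_{p'}$ on $B_p\cap B_{p'}$ whenever $p<p'$.

(ii) Put $t_p=\langle(\varphi_p(z)-a_p)/(b_p-a_p)\rangle$. Then $z_p=z_q$ where $t_p=0$, $z_p=z_{q'}$ where $t_p=1$, and $z_p=c(z_q,z_{q'},t_p)$ where $(z_q,z_{q'})\in N$.

Thus $z_p$ copies a parent unless $\varphi_p(z)$ lies in $(a_p,b_p)$, and at each point these intervals are pairwise disjoint.

**4.2. Lemma.** *A partial lift over $\{B_p\}$ extends to a partial lift over any admissible family $\{B'_p\}$ with $B'_p\supset B_p$.*

*Proof.* We extend the maps by transfinite induction on $p$, maintaining (i) on the current domains. For $y\in B'_p$ put
$$\ell(y)=\max\big(\{1/3\}\cup\{b_r(y):r<p,\ y\in B'_r\}\big),$$
$$m(y)=\min\big(\{2/3\}\cup\{a_r(y):r>p,\ y\in B_r\}\big).$$
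The families are closed and locally finite, so $\ell$ is upper semicontinuous and $m$ is lower semicontinuous. By (i), $\ell<m$ on $B_p'$, and $\ell<a_p<b_p<m$ on $B_p$.

Near a point of $B_p$, Tietze extensions of $a_p,b_p$ satisfy the same inequalities. Near any other point, suitable constants satisfy them on a neighborhood missing $B_p$. The inequalities are convex, so a partition of unity produces extensions of $a_p,b_p$ over $B'_p$ satisfying them.

The maps for the parents of $p$ are already defined on $B'_p$, and hence so is $t_p$. The old $z_p$ and the three prescriptions in (ii) are defined on closed subsets of $B'_p$ and agree on overlaps. Since $K$ is an absolute extensor of $Y$, their union extends over $B'_p$. ∎

**4.3. Proposition.** *Given the tree of an open cover of $X$, there is a function $\xi:Y\to X$, not necessarily continuous, such that $\xi(y)_*=u(y)$ for all $y$ and every $g_\nu\circ\xi$ is continuous.*

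*Proof.* We construct an increasing sequence of partial lifts, together with maps $\gamma_\nu:Y\to I$. Write $Y_\nu$ for the closure of $\{\gamma_\nu>0\}$. After step $r$, the sets $Y_\nu$ for $\nu$ of length $r$ will form a locally finite family, and $Y_\nu\subset B_p$ for $p\in F_\nu\cap\Lambda^+$.

Start with $\gamma=1$ at the root and all $B_p$ empty. For $\nu$ of length $r$, put
$$\gamma_{\nu j}=\gamma_\nu\cdot\pi^\nu_j\big((z_p)_{p\in F_\nu}\big)$$
on $Y_\nu$, and $\gamma_{\nu j}=0$ elsewhere. These functions are continuous, and the sets $Y_{\nu j}$ form a locally finite family. Add $Y_{\nu j}$ to $B_p$ for every $p\in F_{\nu j}\cap\Lambda^+$. The enlarged family is admissible because each $F_{\nu j}$ is finite and saturated. Extend the partial lift by 4.2.

Fix $y\in Y$. Let $M$ consist of $\Lambda_0$ and all $p$ such that $y\in B_p$ at some step. It is saturated, and $z(y)=(z_p(y))_{p\in M}$ satisfies Conditions 1–3. We verify Condition 4.

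Let $J_n$ be the set of $p\in M\cap\Lambda^+$ of level at most $n$ with $0<t_p(y)<1$. By (ii) and induction on levels:

($\dagger$) If $p\in M\setminus\{*\}$ has level at most $n$, then $z_p(y)$ is a vertex in $V_p$ or equals $z_r(y)$ for some $r\in J_n$.

We claim that every $J_n$ is finite. The set $J_0$ is empty. Suppose $J_{n-1}$ is finite. By ($\dagger$), the parameters of $z(y)$ on levels below $n$ take only finitely many values. Indices of level $n$ use only the polynomials $\Phi_1,\dots,\Phi_n$. Hence the numbers $\varphi_p(z(y))$, $p\in M\cap\Lambda_n$, take only finitely many values. By (i), each value lies in at most one interval $(a_p(y),b_p(y))$. So $J_n$ is finite.

By ($\dagger$), Condition 4 holds with $E_n=\operatorname{supp}u(y)\cup\bigcup_{r\in J_n}\operatorname{supp}z_r(y)$. Use 3.1 to extend $z(y)$ to $\xi(y)\in X$. Whenever $\gamma_\nu(y)>0$ we have $F_\nu\subset M$. Induction on the length of $\nu$ therefore gives $g_\nu(\xi(y))=\gamma_\nu(y)$. ∎

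**4.4. Proof of 1.3.** Replace $K$ by the complex given by 1.5d and construct $X$ as above. By 3.4 and 4.1, only part b remains.

Suppose $X\tau L$ and $Y\tau K$, with $Y$ paracompact. By 1.5d we may assume that $L$ is simplicial and $|L|_m$ is an absolute extensor of $X$. We apply 1.5a to the subcomplexes of $L$ with at most $\lambda$ vertices.

Let $L_0$ be one of them. Identify its vertices with elements of $S$, so that $|L_0|_m$ is closed in $\Delta$. The map $x\mapsto x_*$, defined on the closed set $\{x\in X:x_*\in|L_0|_m\}$, extends to $\psi:X\to|L|_m$.

Form the tree of the cover of $X$ by the preimages of open stars. For $\nu\in\mathcal T$ choose a vertex $w_\nu$ of $L$ such that $g_\nu(x)>0$ implies $w_\nu\in\operatorname{supp}\psi(x)$. Let $L_1$ be the full subcomplex spanned by these vertices and those of $L_0$. It has at most $\lambda$ vertices.

Let $f:A\to|L_0|_w$ be a map on a closed subset of $Y$. By 1.5b, applied to the full simplex on $S$, we may assume that $f$ extends to $u:Y\to\Delta$. Take $\xi$ from 4.3 and put
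$$f'(y)=\sum_{\nu\in\mathcal T}g_\nu(\xi(y))\,w_\nu .$$
This point lies in the simplex spanned by $\operatorname{supp}\psi(\xi(y))$, so $f'$ takes values in $|L_1|_m$. It is continuous, being the composition of a map $Y\to\Delta(\mathcal T)$ with a $1$-Lipschitz map.

For $y\in A$ we have $\psi(\xi(y))=f(y)$. Hence $f'|A$ is linearly homotopic to $f$ in $|L_1|_m$. Since the identity $|L_1|_w\to|L_1|_m$ is a homotopy equivalence, $f$ extends up to homotopy to a map $Y\to|L_1|_w$. By 1.5a, $Y\tau L$. ∎

## 5. Extension dimension of metrizable compacta

This section proves 1.4a by a version of the small object argument. Fix a nonempty metrizable compactum $X$. Simplicial complexes now carry the weak topology, and we call $L$ **good** if $X\tau L$. For compact $X$, extension to a CW complex up to homotopy is equivalent to exact extension.

**5.1. Lemma.** *There are finite simplicial complexes $Q_i$ and $P_{i,n}$, for $i,n\in\omega$, with $Q_i$ a full subcomplex of $P_{i,n}$, such that for every simplicial complex $L$:*

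a. *if each simplicial embedding $Q_i\to L$ extends to a map on some $P_{i,n}$, then $L$ is good,*

b. *if $L$ is good, then each map $Q_i\to L$ extends over $P_{i,n}$ for all sufficiently large $n$.*

*Proof.* Enumerate as $f_i:A_i\to Q_i$ the following maps. The target is any finite simplicial complex, up to isomorphism. The domain is any finite union of closures of members of a fixed countable base of $X$. For each domain and target we take a countable dense set of maps.

Any map from a closed subset of $X$ to $L$ lands in a finite subcomplex and extends over a neighborhood. It is therefore homotopic to a restriction of $e\circ f_i$, for some $i$ and some simplicial embedding $e$.

Regard $Q_i$ as a subcomplex of a simplex $\sigma$. Embed the compactum $Z=X\cup_{f_i}Q_i$ in $\sigma\times I^\omega$ so that $Q_i$ becomes $Q_i\times\{0\}$. Choose a compact polyhedron $P_{i,n}\subset\sigma\times I^n$ containing the projection of $Z$ and lying in the $1/(n+1)$-neighborhood of that projection. Then $f_i$ extends to a map $X\to P_{i,n}$, which gives a.

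If $L$ is good, any map $Q_i\to L$ extends over $Z$, and hence over a neighborhood of $Z$. That neighborhood contains $P_{i,n}\times\{0\}$ for all large $n$, which gives b.

Finally, attach a collar $Q_i\times I$ to $P_{i,n}$ along $Q_i\times\{1\}$. Triangulate the result so that the free end is a full subcomplex with the original triangulation of $Q_i$. This does not affect a or b. ∎

For a simplicial complex $L$, define $L=L^0\subset L^1\subset\cdots$, with union $L^\infty$, as follows. A **task** is a pair $t=(i,e)$, where $e$ is a simplicial embedding of $Q_i$. For each task with image in $L^k$ but in no earlier term, and each $n$, attach along $e$ a copy $P_{t,n}$ of $P_{i,n}$. The result is $L^{k+1}$. This construction is functorial for simplicial embeddings. If $\Sigma$ is finite, then $\Sigma^\infty$ is countable and has countably many tasks.

Let $d$ be a function from the tasks of $\Sigma^\infty$ to $\omega$. The **$d$-closure** of a subcomplex of $\Sigma^\infty$ is the smallest subcomplex containing it that contains $P_{t,d(t)}$ whenever it contains the image of $t$. It is good by 5.1a.

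**5.2. Proof of 1.4a.** For each finite complex $\Sigma$ choose a family $\mathcal D_\Sigma$ of at most $\mathfrak d$ functions on the tasks of $\Sigma^\infty$ such that every function on these tasks is majorized by a member. We may make these choices invariant under isomorphisms, since automorphism groups are finite.

Define families $\mathcal N(\Sigma)$ by induction on the number of simplices. The members of $\mathcal N(\Sigma)$ are the $d$-closures of the complexes
$$\Sigma\cup\bigcup_{\Sigma'\subsetneq\Sigma}C_{\Sigma'},\qquad\text{where } C_{\Sigma'}\in\mathcal N(\Sigma')\text{ and } d\in\mathcal D_\Sigma .$$
Each $\mathcal N(\Sigma)$ consists of at most $\mathfrak d$ countable good complexes. Let $K$ be the wedge of all of them, with $\Sigma$ ranging over isomorphism types. It has at most $\mathfrak d$ cells, and $X\tau K$ by 1.5c.

Suppose $X\tau L$. We may assume $L$ is simplicial. By induction over the terms $L^k$, construct a subcomplex $R\supset L$ of $L^\infty$ and a retraction $\rho:R\to L$ as follows. Whenever a task $t=(i,e)$ has image in the part already constructed, 5.1b gives a number $\theta(t)$ such that $\rho\circ e$ extends over $P_{t,n}$ for all $n\ge\theta(t)$. Add these complexes to $R$ and extend $\rho$ over them.

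For finite subcomplexes $\Sigma\subset L$, choose $C_\Sigma\in\mathcal N(\Sigma)$ inductively. Use the previously chosen $C_{\Sigma'}$, and a function $d\in\mathcal D_\Sigma$ that majorizes $\theta$ on the tasks with image in $\Sigma^\infty\cap R$. Then $\Sigma\subset C_\Sigma\subset R$, and the $C_\Sigma$ form a directed family. Its union $C$ retracts onto $L$.

If $Y$ is paracompact and $Y\tau K$, then $Y\tau C_\Sigma$ for every $\Sigma$, because $C_\Sigma$ is isomorphic to a retract of $K$. By 1.5a, $Y\tau C$, and hence $Y\tau L$. ∎

## 6. The Pontryagin surface

We now show that the bound $\mathfrak d$ is attained. The inverse limits below are of the kind introduced by Pontryagin and developed by Dranishnikov [Dr₂]. Their use with nonabelian groups goes back to [D-R].

Define words $w_{k,l}$, for $k\ge0$ and $l\ge1$. The word $w_{0,l}$ is a single letter. The word $w_{k+1,l}$ is the product of the squares of $l$ copies of $w_{k,l}$, written in disjoint alphabets. In any group, the set of values of $w_{k,l}$ contains $1$, is closed under conjugation and inversion, and increases with $l$. We need two further facts, both immediate by induction on $k$.

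- If $\Gamma$ is generated by squares and $k$ is fixed, every element of $\Gamma$ is a value of $w_{k,l}$ for large $l$.
- If $H$ is a finite $2$-group and $k\ge|H|$, the only value of $w_{k,l}$ in $H$ is $1$. Indeed, the squares of a nontrivial finite $2$-group generate a proper subgroup.

Let $w$ be one of these words. The **$w$-cylinder** over a triangle $\sigma$ is the mapping cylinder of the loop from $\partial\sigma$ to a wedge of circles that reads $w$. It maps onto $\sigma$ by collapsing the wedge to the barycenter. A loop in a connected complex extends over the cylinder exactly when it represents a value of $w$.

Given a sequence $(w_n)$ of such words, let $P_0$ be a triangle. Obtain $P_{n+1}\to P_n$ by replacing every triangle of $P_n$ with its $w_n$-cylinder. Triangulate $P_{n+1}$ so that

- the cylinders and the old $1$-skeleton are subcomplexes,
- each cylinder contains two disjoint triangles missing both its ends,
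- the images of simplices in $P_0,\dots,P_n$ have diameter less than $2^{-n}$.

We make these choices depend only on $w_0,\dots,w_n$. The limit $Y=\varprojlim P_n$ is a metrizable continuum containing the circle $\partial P_0$. If every $w_n$ is $w_{1,1}=x^2$, the cylinders are Möbius bands and the limit is the Pontryagin surface $\Pi$.

We use the standard fact that a map from a closed set $A\subset Y$ to a CW complex factors, up to homotopy, through a subcomplex of some $P_m$ containing the image of $A$. In particular, a loop on $\partial P_0$ that extends over $Y$ extends over some $P_m$.

**6.1. Lemma.** *Let $K$ be a connected CW complex. Suppose each element of $\pi_1(K)$ is a product $\gamma_1\cdots\gamma_j$ such that, for infinitely many $n$, all the $\gamma_i$ are values of $w_n$. Then $Y\tau K$.*

*Proof.* Let $f$ map a subcomplex of $P_m$ to $K$, and extend it over the $1$-skeleton. It suffices to extend $f|\partial\sigma$, for each remaining triangle $\sigma$, over the preimage of $\sigma$ in some later $P_{n+1}$.

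Write the class of $f|\partial\sigma$ as $\gamma_1\cdots\gamma_j$. Choose $n>m$ such that all $\gamma_i$ are values of $w_n$ and $2^{n-m}\ge j$. There are $j$ disjoint triangles of $P_n$ that project homeomorphically onto discs in the interior of $\sigma$ and are the full preimages of those discs.

Extend $f|\partial\sigma$ over $\sigma$ minus the interiors of the discs so that the $i$-th boundary circle represents a conjugate of $\gamma_i^{\pm1}$. Compose with the projection from $P_{n+1}$, and extend over the $j$ remaining $w_n$-cylinders. ∎

**6.2. Corollary.** *$\Pi\tau K$ if and only if $K$ is connected and $\pi_1(K)$ is generated by squares.*

*Proof.* Sufficiency follows from 6.1. Suppose $\Pi\tau K$. Then $K$ is connected, since $\Pi$ is a nondegenerate continuum. Every loop in $K$ extends over some $P_m$, which is a compact surface with boundary $\partial P_0$. Hence $H_1(K;\mathbb Z/2)=0$. This group is the quotient of $\pi_1(K)$ by the subgroup generated by squares. ∎

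The next lemma makes every element of a group a product of squares, without making any new small system of equations solvable.

**6.3. Lemma.** *For a finite $2$-group $H$ and an integer $N\ge0$, there is a finite $2$-group $H'\supset H$ such that*

a. *every element of $H$ is a product of squares in $H'$,*

b. *every subgroup of $H'$ generated by $H$ and $N$ further elements retracts onto $H$.*

*Proof.* Let $E=(\mathbb Z/2)^{N+1}$ act by translations on the set $\Omega$ of its affine hyperplanes. Put $H'=H^\Omega\rtimes E$, with $H$ embedded diagonally.

Let $h\in H$. For each linear hyperplane $W$ choose $e_W\in E\setminus W$. Let $h_W\in H^\Omega$ have value $h$ at $W$ and $1$ elsewhere. Then $(h_We_W)^2$ has value $h$ at both cosets of $W$ and $1$ elsewhere. The product of these squares over all $W$ is the diagonal element $h$. This proves a.

A subgroup as in b lies in $H^\Omega\rtimes W$ for some linear hyperplane $W$. The group $W$ fixes the point $W\in\Omega$. Evaluation at that point is therefore a homomorphism $H^\Omega\rtimes W\to H$, and it is the identity on the diagonal. ∎

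**6.4. Proof of 1.4b.** To each sequence $l=(l_n)$ of positive integers we assign polyhedra $P_n$ and finite $2$-groups $H_0\subset H_1\subset\cdots$. Let $H_0=\mathbb Z/2$, with generator $a$. Call a homomorphism on $\pi_1(P_n)$ a **solution** if it sends $[\partial P_0]$ to $a$. We arrange that $P_n$ has no solution in $H_n$. This is clear for $n=0$.

Given $P_n$ and $H_n$, let $\pi_1(P_n)$ have $N$ generators, and take $H_{n+1}=H_n'$ from 6.3. By 6.3b, $P_n$ has no solution in $H_{n+1}$. Put $k_n=|H_{n+1}|$ and $w_n=w_{k_n,l_n}$. This defines $P_{n+1}$.

Any homomorphism $\pi_1(P_{n+1})\to H_{n+1}$ sends the boundary of each triangle of $P_n$ to a value of $w_n$, that is, to $1$. Its restriction to the fundamental group of the $1$-skeleton of $P_n$ therefore descends to $\pi_1(P_n)$. So $P_{n+1}$ has no solution in $H_{n+1}$.

Put $G=\bigcup_n H_n$ and $Y=\varprojlim P_n$. By 6.3a and 6.2, $\Pi\tau K(G,1)$.

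Suppose $Y\tau K(G,1)$. Then the loop representing $a$ extends over some $P_n$, which gives a solution for $P_n$ in $G$. Its image lies in some $H_m$ with $m\ge n$. Composing with $\pi_1(P_m)\to\pi_1(P_n)$ gives a solution for $P_m$ in $H_m$, a contradiction. So $Y\tau K(G,1)$ fails for every $l$.

It remains to choose $l$ so that $Y\tau K$. By 6.2, $K$ is connected and $\Gamma=\pi_1(K)$ is generated by squares. Also $|\Gamma|<\mathfrak d$. For $\gamma\in\Gamma$, let $\mu_\gamma(k)$ be the least $j$ such that $\gamma$ is a value of $w_{k,j}$. The number $k_n$ depends only on $l_0,\dots,l_{n-1}$, so we write it as $k(l|n)$.

For $\gamma\in\Gamma$ and a finite sequence $s$ of positive integers, define a function $d=d_{\gamma,s}$ recursively. Put $d(n)=s(n)$ for $n<|s|$. For $n\ge|s|$ put
$$d(n)=\max\{\mu_\gamma(k(t)) : t=(t_0,\dots,t_{n-1}),\ 1\le t_i\le d(i)\text{ for all } i<n\}.$$
There are fewer than $\mathfrak d$ such functions. Choose $l$ majorized by none of them.

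Suppose some $\gamma$ is a value of $w_n$ for only finitely many $n$. Then $l_n<\mu_\gamma(k(l|n))$ for all $n$ from some $n_0$ on. By induction, $l$ is majorized by $d_{\gamma,\,l|n_0}$, a contradiction. Thus every $\gamma\in\Gamma$ is a value of infinitely many $w_n$, and $Y\tau K$ by 6.1. ∎

For countable $K$, the space in 1.3 is separable and metrizable. Our construction does not give metrizability in general, and we leave that question open.

**6.5. Problem.** Which uncountable CW complexes are extension dimensions of metrizable spaces?

## References

[B] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010.

[C-V] A. Chigogidze and V. Valov, *Universal metric spaces and extension dimension*, arXiv:math/9908081.

[Dr₁] A. N. Dranishnikov, *The Eilenberg–Borsuk theorem for mappings into an arbitrary complex*, Mat. Sb. 185 (1994), no. 4, 81–90.

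[Dr₂] A. N. Dranishnikov, *Cohomological dimension theory of compact metric spaces*, arXiv:math/0501523.

[D-D] A. Dranishnikov and J. Dydak, *Extension dimension and extension types*, Proc. Steklov Inst. Math. 212 (1996), 55–88.

[D-R] A. N. Dranishnikov and D. Repovš, *Cohomological dimension with respect to perfect groups*, Topology Appl. 74 (1996), 123–140.

[Dy₁] J. Dydak, *Extension dimension for paracompact spaces*, arXiv:math/0210424.

[Dy₂] J. Dydak, *Extension theory of infinite symmetric products*, arXiv:math/0404332.

[En] R. Engelking, *General Topology*, Heldermann, Berlin, 1989.

[I-R] I. Ivanšić and L. R. Rubin, *Extension dimension of a wide class of spaces*, J. Math. Soc. Japan 61 (2009), 1097–1110.

[M-S] S. Mardešić and J. Segal, *Shape Theory*, North-Holland, Amsterdam, 1982.

[O] W. Olszewski, *Completion theorem for cohomological dimensions*, Proc. Amer. Math. Soc. 123 (1995), 2261–2264.
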